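\documentclass[12pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathcal K}
\newcommand{\W}{\widehat W_2}
\newcommand{\Ob}{\overline\Omega}
\newcommand{\one}{\mathbf 1}
\newcommand{\EVI}{\mathrm{EVI}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\argmin}{argmin}

\title{The Hele-Shaw tumor growth model as a gradient flow\\ on non-convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Di Marino and Chizat identified a Hele-Shaw model of tumor growth with a gradient flow for the \emph{transport-growth} (Hellinger--Kantorovich) metric. They proved that minimizing movements solve the equation on extension domains, and that solutions satisfy the \emph{evolution variational inequality} (EVI) on convex domains. We prove that an EVI holds on every semiconvex domain, in particular on every bounded $C^{1,1}$ domain, although geodesics may leave such a domain. It does not hold on all Lipschitz domains: it fails, for every value of the parameter, on polygons with an angle larger than $3\pi/2$. We also remove all regularity assumptions from the existence result. On an arbitrary bounded open set the whole scheme converges strongly to a solution, and solutions are unique exactly when functions smooth up to the boundary are dense in $H^1$.
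\end{abstract}

\section{Introduction}

\subsection{Motivation}
In the incompressible model of Perthame, Quir\'os and V\'azquez \cite{PQV}, a tumor is described by a cell density $\rho\le1$ and a pressure $p\ge 0$, which is active only where the tissue is saturated. When the growth rate is linear in the pressure, with homeostatic pressure $\lambda>0$, the model reads
\begin{equation}\label{eq:PDE}
\begin{cases}
\partial_t\rho-\nabla\cdot(\rho\nabla p)=4(\lambda-p)_+\rho,\\
p(1-\rho)=0,\qquad 0\le\rho\le1,\\
\rho(0,\cdot)=\rho_0,
\end{cases}
\end{equation}
in a bounded open set $\Omega\subset\R^d$ with no-flux boundary conditions. Di Marino and Chizat \cite{DC} interpreted \eqref{eq:PDE} as the gradient flow, for the transport-growth metric $\W$, of
\[
G(\rho)=\begin{cases}-\lambda\rho(\Omega)&\text{if }\rho\in\K,\\+\infty&\text{otherwise,}\end{cases}
\qquad \K:=\{\rho\in L^\infty(\Omega):0\le\rho\le1\}.
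\]
Here and below we identify measures with their densities.

The main theorem of \cite{DC} has two parts. If $\Omega$ is an $H^1$-extension domain, every minimizing movement of $G$ solves \eqref{eq:PDE}. If $\Omega$ is convex, every solution is an $\EVI_{-2\lambda}$ gradient flow, and is therefore unique. Convexity excludes any domain containing an obstacle, such as the one in the last numerical experiment of \cite{DC}. It also looks hard to avoid, because the proof of the EVI rests on the fact that geodesics between elements of $\K$ stay in $\K$. We show that convexity is nevertheless not needed, and that the extension property can be dropped altogether.

\subsection{Background and main result}
Let $k(x,y):=\cos^2(\min\{|x-y|,\pi/2\})$. The metric introduced in \cite{CPSV,KMV,LMS18} is given, for finite nonnegative measures on $\Ob$, by
\begin{equation}\label{eq:HK}
\W^2(\mu_1,\mu_2):=\min_{\gamma\in\mathcal M_+(\Ob\times\Ob)}\Big\{\mathcal H(\gamma_1|\mu_1)+\mathcal H(\gamma_2|\mu_2)-\int\log k\,d\gamma\Big\}.
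\end{equation}
Here $\gamma_1,\gamma_2$ are the marginals of $\gamma$, and $\mathcal H(\sigma\mu|\mu)=\int(\sigma\log\sigma-\sigma+1)\,d\mu$, with $\mathcal H=+\infty$ in the absence of absolute continuity. It metrizes weak convergence \cite{LMS18}. As in \cite{DC}, the cost is built on the Euclidean distance, whether or not $\Omega$ is convex.

Given $\rho_0\in\K$ and $0<\tau\le1/(4\lambda)$, the minimizing movement scheme is
\begin{equation}\label{eq:scheme}
\rho^\tau_0=\rho_0,\qquad \rho^\tau_{n}\in\argmin_\rho\Big\{G(\rho)+\frac1{2\tau}\W^2(\rho,\rho^\tau_{n-1})\Big\},
\end{equation}
and we set $\rho^\tau(t):=\rho^\tau_n$ with $n=\lceil t/\tau\rceil$.

\begin{definition}[Weak solution]
A weak solution of \eqref{eq:PDE} consists of $\rho:[0,\infty)\to\K$ and $p\in L^2_{loc}([0,\infty);H^1(\Omega))$ such that $p\ge0$, $p(1-\rho)=0$ and, for all $\zeta\in C^\infty_c(\R^d)$ and $t\ge0$,
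\[
\int_\Omega\zeta(\rho_t-\rho_0)=\int_0^t\!\!\int_\Omega\big(-\nabla\zeta\cdot\nabla p+4(\lambda-p)_+\zeta\big)\rho .
\]
\end{definition}

\begin{definition}[EVI gradient flow]
A locally absolutely continuous curve $(\rho_t)$ in $(\K,\W)$ is an $\EVI_\alpha$ gradient flow of $G$ if, for every $\nu\in\K$ and a.e.\ $t>0$,
\[
\frac12\frac{d}{dt}\W^2(\rho_t,\nu)\le G(\nu)-G(\rho_t)-\frac\alpha2\W^2(\rho_t,\nu).
\]
\end{definition}

\begin{definition}[Semiconvex domain]
A bounded open set $\Omega$ is semiconvex if it has Lipschitz boundary and, for some $L\geq0$,
\begin{equation}\label{eq:semiconvex}
\dist\big((1-\theta)x+\theta y,\Omega\big)\le L\,\theta(1-\theta)|x-y|^2\qquad\text{for all }x,y\in\Ob,\ \theta\in[0,1].
\end{equation}
\end{definition}
This holds whenever $\Omega$ is locally the epigraph of a semiconvex function. Thus all bounded convex domains and all bounded $C^{1,1}$ domains are semiconvex.

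Finally, let $V$ be the closure in $H^1(\Omega)$ of the restrictions of functions in $C_c^\infty(\R^d)$. It contains all Lipschitz functions. One has $V=H^1(\Omega)$ for extension domains and for domains with continuous boundary, but not for a slit disc.

\begin{maintheorem}\label{main}
Let $\Omega\subset\R^d$ be a bounded open set and let $\lambda>0$.
\begin{itemize}
\item[(i)] For every $\rho_0\in\K$, the whole family $\rho^\tau(t)$ converges in $L^1(\Omega)$ as $\tau\to0$, locally uniformly in $t$. The limit is the density of a weak solution of \eqref{eq:PDE} whose pressure takes values in $V$, and all such solutions starting from $\rho_0$ have this density.
\item[(ii)] The density of a weak solution is determined by $\rho_0$, for every $\rho_0\in\K$, if and only if $V=H^1(\Omega)$.
\item[(iii)] If $\Omega$ is semiconvex, there is a constant $C_\Omega$, depending only on $\Omega$, such that every weak solution is an $\EVI_\alpha$ gradient flow of $G$ with $\alpha=-C_\Omega\lambda$. In particular any two solutions satisfy
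\[
\W(\rho_t,\tilde\rho_t)\le e^{C_\Omega\lambda t}\,\W(\rho_0,\tilde\rho_0).
\]
\item[(iv)] If $\Omega\subset\R^2$ is a Lipschitz polygon with an interior angle larger than $3\pi/2$, there is a weak solution which is not an $\EVI_\alpha$ gradient flow of $G$ for any $\alpha\in\R$.
\end{itemize}
\end{maintheorem}

The principal result is (iii), which is Proposition~\ref{prop:EVI}. Parts (i) and (ii) are proved in Propositions~\ref{prop:strong} and~\ref{prop:iff}, and part (iv) in Section~\ref{sec:corner}.

\begin{remark}
Parts (i) and (ii) settle convergence and uniqueness on all bounded open sets. Part (iv) shows that the EVI cannot be extended to all the domains covered by the existence result of \cite{DC}. We do not determine the exact class of domains on which an EVI holds. In particular we leave open $C^{1,\beta}$ boundaries with $\beta<1$, and polygons whose largest angle lies in $(\pi,3\pi/2]$. We do not optimize $C_\Omega$: on convex domains the value $2$ obtained in \cite{DC} is better than ours.
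\end{remark}

\subsection{Short informal derivation}
The following discussion of (iii) is only a guide to the proof. Throughout the paper we write
\[
a(f,g):=\int_\Omega(\nabla f\cdot\nabla g+4fg).
\]
Let $\phi$ be the Kantorovich potential from $\rho_t$ to $\nu$. Differentiating $\W^2(\rho_t,\nu)$ reduces the EVI to
\begin{equation}\label{eq:goal}
-a(p,\phi)\le C\lambda\,\W^2(\rho_t,\nu).
\end{equation}
On a convex domain the integral of $p$ along the geodesic from $\rho_t$ to $\nu$ is largest at the starting point, and this gives $a(p,\phi)\ge0$. On a non-convex domain some mass takes a shortcut through the complement of $\Omega$. This produces a boundary term of the size of $\int_{\partial\Omega}p|\nabla\phi|^2$, whereas the distance only controls $\int_\Omega|\nabla\phi|^2\rho_t$.

The extra information we use is that the tumor never recedes, so that $(4-\Delta)p\le4\lambda$ in the whole of $\Omega$. We test this inequality with $\Phi(T(x),x)-\phi(x)$, where $\Phi$ is the Hopf--Lax evolution of $\phi$ and the stopping time $T$ is \emph{proportional to the pressure}. This gains a term of Caccioppoli type, $|\nabla p|^2|\nabla\Phi|^2$. A second gain comes from the vacuum which opens along the interpolation wherever $D^2\phi\neq0$. By \eqref{eq:semiconvex}, the mass which is outside $\Omega$ at time $s$ lies in a layer of thickness $s|\nabla\Phi|^2$, and the two gains together dominate it.

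At a sharp corner a thin layer of mass can instead jump across the exterior wedge. A jump of length $\ell$ costs $\ell^2$ per unit mass and releases a pressure at least of order $\ell$, which is incompatible with \eqref{eq:goal}.

\subsection{Related work}
The geodesic convexity used in \cite{DC} was proved by Liero, Mielke and Savar\'e \cite{LMS23}, and the argument leading from it to uniqueness follows \cite{DM}. Laschos and Mielke \cite{LM} built EVI flows of semiconvex internal energies for $\W$ on compact convex sets, and Laschos \cite{La} extended the theory to unbounded convex sets. Minimizing movements for superlinear energies are studied in \cite{Fl}. Other variational schemes for \eqref{eq:PDE} appear in \cite{GLM} and in \cite{JKT}, where strong convergence is obtained in the whole space.

On non-convex domains, Wasserstein gradient flows of the entropy are treated through energy dissipation rather than the EVI \cite{LS,CFM}, since the entropy is not semiconvex there. Carrillo, Slep\v cev and Wu \cite{CSW} prove Wasserstein stability on prox-regular sets for interaction equations, where there is no pressure. Murai \cite{Mu} obtains an EVI for weighted Wasserstein metrics on non-convex domains by absorbing a boundary term with a trace inequality. Our proof also ends with an absorption of this kind, but the quantities which make it possible come from the test function described above. To our knowledge no EVI for \eqref{eq:PDE} was known on a non-convex domain.

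The tools behind (i) and (ii) are classical. Uniqueness for \eqref{eq:PDE} is known in $\R^d$ \cite{PQV}, and an $L^1$ theory for Hele-Shaw flows with mixed boundary conditions is developed in \cite{Ig}. We use the $H^{-1}$ method of Brezis \cite{Br71} and the obstacle problem for the time-integrated pressure \cite{MPQ}. What we add here is the absence of any assumption on $\Omega$, and the exact criterion for uniqueness.

\subsection{Organization of the paper}
Section~\ref{sec:proof} contains the proof of parts (i)--(iii). In Section~\ref{sec:corner} we test the EVI at a reentrant corner and prove (iv). Three technical lemmas are postponed to the appendix.

\section{Proof of the main result}\label{sec:proof}

\subsection{Entropy-transport problems}
We use the following results from \cite[Theorems 6.2 and 6.3]{LMS18}.

\begin{theorem}\label{th:dual}
Let $\mu_1,\mu_2\in\mathcal M_+(\Ob)$.
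\begin{itemize}
\item[(i)] $\W^2(\mu_1,\mu_2)$ is the supremum of $\int(1-u_1)\,d\mu_1+\int(1-u_2)\,d\mu_2$ over positive continuous functions with $u_1(x)u_2(y)\ge k(x,y)$.
\item[(ii)] There is an optimal plan $\gamma$ in \eqref{eq:HK}. A plan of finite cost is optimal if and only if there are Borel sets $A_i$ of full $\mu_i$-measure and Borel functions $\sigma_i:A_i\to[0,\infty)$ such that $\gamma_i=\sigma_i\mu_i$ and $\sigma_1(x)\sigma_2(y)\ge k(x,y)$ on $A_1\times A_2$, with equality $\gamma$-a.e. In this case
\[
\W^2(\mu_1,\mu_2)=\mu_1(\Ob)+\mu_2(\Ob)-2\gamma(\Ob\times\Ob).
\]
\end{itemize}
\end{theorem}

Suppose that $u_i\ge0$ are merely Borel and satisfy $u_1u_2\ge k$ on a product of sets of full measure. Then $u_1/\sigma_1+u_2/\sigma_2\ge2$ holds $\gamma$-a.e., and integrating gives
\begin{equation}\label{eq:weakdual}
\int(1-u_1)\,d\mu_1+\int(1-u_2)\,d\mu_2\le\W^2(\mu_1,\mu_2),
\end{equation}
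with equality if and only if $u_i=\sigma_i$ $\mu_i$-a.e.

The functions $\sigma_i$ need not be bounded, so we work with a truncated potential. Note that $|\nabla_xk|\le1$ and $D^2_xk\ge-2I$.

\begin{lemma}\label{lem:pot}
Let $\rho,\nu\in\K$ and let $\gamma,A_i,\sigma_i$ be as in Theorem~\ref{th:dual} for $(\mu_1,\mu_2)=(\rho,\nu)$. For $x\in\R^d$ set, with $\sup\emptyset=0$,
\[
u(x):=\sup_{y\in A_2}\frac{k(x,y)}{\max\{\sigma_2(y),1/4\}},\qquad\phi:=\frac{1-u}2 .
\]
\begin{itemize}
\item[(i)] $|\phi|\le3/2$, $|\nabla\phi|\le2$ and $D^2\phi\le4I$ in $\R^d$, and $2\phi\ge1-\sigma_1$ on $A_1$.
\item[(ii)] $\gamma$ is concentrated on the graph of a map $S$, defined $\rho$-a.e.\ on $\{\sigma_1>0\}$, with $r:=|S(x)-x|<\pi/2$. Put $q:=\sigma_1^2/\cos^2r$ on this set, $q:=0$ elsewhere, and $\omega:=1+q-2\sigma_1\ge0$. Then
\[
S_\#(q\rho)=\one_{\{\sigma_2>0\}}\nu,\qquad\int\omega\rho=\W^2(\rho,\nu)-\nu(\{\sigma_2=0\}).
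\]
\item[(iii)] At $\rho$-a.e.\ $x$ with $\sigma_1(x)>0$ and $\sigma_2(S(x))\ge1/4$, and in particular at $\rho$-a.e.\ $x$ with $\omega(x)<1$, we have $u=\sigma_1$, the function $k(\cdot,S(x))/\sigma_2(S(x))$ touches $u$ from below, and
\begin{equation}\label{eq:map}
\nabla\phi=-u\,\frac{\tan r}{r}\,(S(x)-x),\qquad\omega=|\nabla\phi|^2+4\phi^2,\qquad q=u^2+|\nabla\phi|^2=1-4\phi+\omega.
\end{equation}
\item[(iv)] $4\int\phi\rho\le\rho(\Omega)-\nu(\Omega)+2\W^2(\rho,\nu)$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) follows from the bounds on $k$ and from $u\le\sigma_1$ on $A_1$.

For $j\ge4$ define $u_j$ as $u$, with $1/j$ in place of $1/4$. It is Lipschitz and $u_j\le\sigma_1$ on $A_1$. For $\gamma$-a.e.\ $(x,y)$ we have $\sigma_1(x)\sigma_2(y)=k(x,y)>0$ and all the $u_j$ are differentiable at $x$. As soon as $\sigma_2(y)\ge1/j$, the function $k(\cdot,y)/\sigma_2(y)$ touches $u_j$ from below at $x$. Hence
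\[
u_j(x)=\sigma_1(x),\qquad\nabla u_j(x)=2\sigma_1(x)\frac{\tan|y-x|}{|y-x|}(y-x).
\]
So $y=S(x)$ is determined by $x$. Since $q=\sigma_1/(\sigma_2\circ S)$, the identities in (ii) follow from Theorem~\ref{th:dual}(ii). The case $j=4$ gives \eqref{eq:map}.

If $\sigma_1=0$, then $u=0$ and $\omega=1$. If $\sigma_1>0$ and $\sigma_2\circ S<1/4$, then $q>4\sigma_1$ and $\omega>1+2\sigma_1$. This completes (iii) and shows that $\sigma_1-u\le\omega/2$ holds $\rho$-a.e. Therefore
\[
4\int\phi\rho\le2\int(1-\sigma_1)\rho+\W^2(\rho,\nu)=\rho(\Omega)-\nu(\Omega)+2\W^2(\rho,\nu).\qedhere
\]
\end{proof}

\subsection{One step of the scheme}
Until the end of Section~\ref{sec:uniq}, $\Omega$ is an arbitrary bounded open set. We put $\kappa:=1-2\lambda\tau\in[1/2,1)$.

\begin{lemma}\label{lem:step}
Let $\mu\in\K$. The functional $\W^2(\cdot,\mu)+2\tau G$ has a minimizer. For each minimizer $\rho$ there is a Lipschitz function $p$ with $0\le p\le\lambda$ and $p(1-\rho)=0$, and
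\begin{gather}
\tau\|\nabla p\|_{L^2(\Omega)}\le\W(\rho,\mu)\le4\lambda\tau|\Omega|^{1/2},\qquad\rho\ge\min\{1,\kappa^{-2}\mu\},\label{eq:stepbounds}\\
\Big|\int\zeta(\rho-\mu)-\tau\Big(4\lambda\int\zeta\rho-a(p,\zeta)\Big)\Big|\le C\|\zeta\|_{C^2}\W^2(\rho,\mu)\quad\text{for }\zeta\in C_c^\infty(\R^d).\label{eq:stepeq}
\end{gather}
\end{lemma}

\begin{proof}
For a positive continuous $u$ on $\Ob$, let $u^c(y):=\max_{x\in\Ob}k(x,y)/u(x)$. By Theorem~\ref{th:dual}(i), on $\K$ the functional equals $\sup_u\mathcal L(\rho,u)$, where
\[
\mathcal L(\rho,u):=\int(\kappa-u)\rho+\int(1-u^c)\mu .
\]
This is concave in $u$, and affine and continuous in $\rho$ on the weakly$^*$ compact convex set $\K$. So minimizers exist, and by the minimax theorem the minimum equals $\sup_uJ(u)$, where
\[
J(u):=-\int_\Omega(u-\kappa)_++\int(1-u^c)\mu.
\]

Replacing $u$ by $\max\{u,\kappa\}$ does not decrease $J$. Neither does replacing $u$ by $\min\{u,1\}$: this changes $u^c$ into $\max\{u^c,1\}$, and $(1-u^c)_+\mu\le(1-1/u)_+\le(u-1)_+$. Once $\kappa\le u\le1$ we have $u^c\ge1$, so $u^{cc}\le u$ is $1$-Lipschitz, and we may replace $u$ by $\max\{u^{cc},\kappa\}$. By compactness, $J$ has a $1$-Lipschitz maximizer $u$ with $\kappa\le u\le1$.

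For any minimizer $\rho$ we have $J(u)\le\mathcal L(\rho,u)\le\sup\mathcal L(\rho,\cdot)=J(u)$. Hence $(u-\kappa)(1-\rho)=0$, and equality holds in \eqref{eq:weakdual} for $(u,u^c)$. Thus $\sigma_1=u$ and $\sigma_2=u^c\ge1$ almost everywhere. Set $p:=(u-\kappa)/(2\tau)$. Lemma~\ref{lem:pot} shows that \eqref{eq:map} holds $\rho$-a.e.\ with $\phi=\tau(\lambda-p)$, that $\mu=S_\#(q\rho)$, and that $\W^2(\rho,\mu)=\int\omega\rho$.

Since $\rho\nabla p=\nabla p$, the first inequality in \eqref{eq:stepbounds} follows. Constant functions in Theorem~\ref{th:dual}(i) give $\W(\rho,\mu)\ge|\rho(\Omega)^{1/2}-\mu(\Omega)^{1/2}|$. Using $\mu$ as a competitor, we get
\[
\W^2(\rho,\mu)\le2\lambda\tau\big(\rho(\Omega)-\mu(\Omega)\big)\le4\lambda\tau|\Omega|^{1/2}\W(\rho,\mu),
\]
which is the second inequality.

On $F:=\{p=0\}$ we have $\nabla p=0$ a.e., so $S(x)=x$ and $q=\kappa^2$. Conversely, if $S(x)\in F$ then $1/\kappa\le u^c(S(x))=k(x,S(x))/u(x)$, which forces $S(x)=x$. Hence $\mu=\kappa^2\rho$ on $F$, while $\rho=1$ outside $F$. This proves the last inequality in \eqref{eq:stepbounds}.

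Finally, \eqref{eq:map} gives $S(x)-x=-\nabla\phi+O(\omega)$, so that
\[
q\,\zeta\circ S-\zeta=-\nabla\zeta\cdot\nabla\phi-4\phi\zeta+O(\|\zeta\|_{C^2}\,\omega).
\]
Integrating against $\rho$, and using $\rho p=p$ and $\rho\nabla p=\nabla p$, we obtain \eqref{eq:stepeq}.
\end{proof}

\subsection{Convergence of minimizing movement}
Let $X$ be either $V$ or $H^1(\Omega)$, with the scalar product $a$. Both spaces contain the constants and are stable under $f\mapsto f_+$, and $L^2(\Omega)$ embeds in $X^*$. We call $(\rho,p)$ an \emph{$X$-solution} if $\rho:[0,\infty)\to\K$, $p\in L^2_{loc}([0,\infty);X)$, $p\ge0$, $p(1-\rho)=0$ and
\begin{equation}\label{eq:X}
\int\zeta(\rho_t-\rho_0)=\int_0^t\Big(4\lambda\int\zeta\rho_{t'}-a(p_{t'},\zeta)\Big)dt'\qquad\text{for all }\zeta\in X,\ t\ge0.
\end{equation}

\begin{proposition}\label{prop:weak}
Every sequence $\tau\to0$ has a subsequence along which $\rho^\tau(t)$ converges weakly$^*$, for every $t$, to the density $\rho_t$ of a $V$-solution. Moreover $\W(\rho_t,\rho_{t'})\le4\lambda|\Omega|^{1/2}|t-t'|$.
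\end{proposition}

\begin{proof}
Let $p^\tau$ be the piecewise constant interpolation of the pressures of Lemma~\ref{lem:step}. By \eqref{eq:stepbounds} it is bounded in $L^\infty(0,\infty;V)$, and
\[
\W(\rho^\tau(t),\rho^\tau(t'))\le4\lambda|\Omega|^{1/2}(|t-t'|+\tau).
\]
Since $(\K,\W)$ is compact, along a subsequence $\rho^\tau(t)\rightharpoonup\rho_t$ for every $t$, with the stated Lipschitz bound, and $p^\tau\rightharpoonup p\ge0$ weakly in $L^2_{loc}([0,\infty);V)$. The errors in \eqref{eq:stepeq} add up to $O(\tau)$ on bounded time intervals. This gives \eqref{eq:X} for smooth $\zeta$, and then for $\zeta\in V$ by density.

The relation $p(1-\rho)=0$ is local, so it requires no regularity of $\Omega$. Let $\chi\in C^\infty_c(\Omega)$. By Rellich's theorem $\chi\rho^\tau(t)\to\chi\rho_t$ strongly in $H^{-1}(\R^d)$ for each $t$, hence in $L^2_{loc}([0,\infty);H^{-1}(\R^d))$. Also $\chi p^\tau\rightharpoonup\chi p$ in $L^2_{loc}([0,\infty);H^1(\R^d))$. We may therefore pass to the limit in $\int_0^t\!\int\chi^2p^\tau(1-\rho^\tau)=0$.
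\end{proof}

\subsection{Proof of uniqueness}\label{sec:uniq}

\begin{lemma}\label{lem:X}
For each $\rho_0\in\K$ there is exactly one $X$-solution. For a.e.\ $t$ it satisfies
\begin{equation}\label{eq:sub}
0\le p_t\le\lambda,\qquad a(p_t,p_t)=4\lambda\int p_t,\qquad a(p_t,\psi)\le4\lambda\int_{\{p_t>0\}}\psi\quad\text{for }0\le\psi\in X.
\end{equation}
The density is nondecreasing in time, and $\rho_t=e^{4\lambda t}\rho_0$ a.e.\ on $\{\rho_t<1\}$. Every $X$-solution is a weak solution. Conversely, if $(\rho,p)$ is a weak solution and $p$ takes values in $V$, then $(\rho,\min\{p,\lambda\})$ is a $V$-solution.
\end{lemma}

\begin{proof}
An $X$-solution is locally absolutely continuous in $X^*$, with derivative $4\lambda\rho_t-a(p_t,\cdot)$ for a.e.\ $t$. Two of them satisfy
\[
\frac12\frac d{dt}\|\rho-\tilde\rho\|_{X^*}^2=4\lambda\|\rho-\tilde\rho\|^2_{X^*}-\int(p-\tilde p)(\rho-\tilde\rho)\le4\lambda\|\rho-\tilde\rho\|^2_{X^*},
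\]
because $(p-\tilde p)(\rho-\tilde\rho)=p(1-\tilde\rho)+\tilde p(1-\rho)\ge0$. So the density is unique, and \eqref{eq:X} determines the pressure.

The set $\K$ is closed and convex in the Hilbert space $X^*$. By the theory of Lipschitz perturbations of maximal monotone operators \cite[Chapter III]{Br73}, the inclusion $\rho'+\partial I_\K(\rho)\ni4\lambda\rho$ has a locally Lipschitz solution starting from $\rho_0$. This means that \eqref{eq:X} holds for some $p\in L^\infty_{loc}([0,\infty);X)$ with $\int p_t(\nu-\rho_t)\le0$ for all $\nu\in\K$, that is, $p_+(1-\rho)=0$ and $p_-\rho=0$. The function $t'\mapsto\int(p_t)_-\rho_{t'}$ is minimal at $t'=t$. For a.e.\ $t$ its derivative there is $a((p_t)_-,(p_t)_-)$, so $p\ge0$. This proves existence.

In the same way, if $0\le\zeta\in X$ vanishes on $\{\rho_t<1\}$, then $t'\mapsto\int\zeta\rho_{t'}$ is maximal at $t$. So for a.e.\ $t$ and all such $\zeta$,
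\[
a(p_t,\zeta)=4\lambda\int\zeta.
\]
The choices $\zeta=(p_t-\lambda)_+$ and $\zeta=p_t$ give the first two claims in \eqref{eq:sub}. The choice $\zeta=\min\{\psi,jp_t\}$ gives
\[
\int_{\{\psi<jp_t\}}\nabla p_t\cdot\nabla\psi+4\int p_t\zeta\le4\lambda\int\zeta ,
\]
and the third claim follows as $j\to\infty$. By \eqref{eq:X} and \eqref{eq:sub}, $\rho$ is nondecreasing.

The function $w:=\int_0^te^{4\lambda(t-t')}p_{t'}\,dt'$ solves $(4-\Delta)w=e^{4\lambda t}\rho_0-\rho_t$, so $w\in H^2_{loc}(\Omega)$. By monotonicity $w=0$ on $\{\rho_t<1\}$. Hence $\Delta w=0$ and $\rho_t=e^{4\lambda t}\rho_0$ a.e.\ on this set.

Since $p\le\lambda$, an $X$-solution is a weak solution. Conversely, let $(\rho,p)$ be a weak solution with $p$ taking values in $V$. The weak formulation extends to $\zeta\in V$, and the maximality argument with $\zeta=(p_t-\lambda)_+$ gives $\nabla(p_t-\lambda)_+=0$. Thus $\min\{p,\lambda\}$ has the same gradient as $p$, and it satisfies \eqref{eq:X}.
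\end{proof}

\begin{proposition}[Convergence]\label{prop:strong}
Theorem~\ref{main}(i) holds.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:weak} and Lemma~\ref{lem:X}, the whole family converges weakly$^*$ to the density of the $V$-solution, and the uniqueness statement holds. By \eqref{eq:stepbounds},
\[
\underline\rho^\tau(t):=\min\{1,\kappa^{-2\lceil t/\tau\rceil}\rho_0\}\le\rho^\tau(t)\le1,
\]
and $\underline\rho^\tau(t)\to\min\{1,e^{4\lambda t}\rho_0\}$ uniformly. On $\{\rho_t=1\}$ the nonnegative functions $1-\rho^\tau(t)$ tend weakly to $0$. On $\{\rho_t<1\}$ the same is true of $\rho^\tau(t)-\underline\rho^\tau(t)$, by Lemma~\ref{lem:X}. Hence $\rho^\tau(t)\to\rho_t$ in $L^1$. The curves $\rho^\tau$ and $\rho$ are nondecreasing and $t\mapsto\rho_t(\Omega)$ is continuous, so the convergence is locally uniform in time.
\end{proof}

\begin{proposition}[Uniqueness]\label{prop:iff}
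Theorem~\ref{main}(ii) holds.
\end{proposition}

\begin{proof}
If $V=H^1(\Omega)$, uniqueness follows from Lemma~\ref{lem:X}. Otherwise let $h\in H^1(\Omega)\setminus\{0\}$ be $a$-orthogonal to $V$, and choose $\rho_0\in\K$ with $\int h\rho_0\ne0$. The $H^1$-solution $(\rho,p)$ and the $V$-solution $(\tilde\rho,\tilde p)$ are both weak solutions.

Suppose that $\rho=\tilde\rho$. Then for a.e.\ $t$ we have $a(p_t-\tilde p_t,\zeta)=0$ for all $\zeta\in V$. Using $\zeta=\tilde p_t$, then \eqref{eq:sub}, then $\zeta=1$, we find
\[
a(p_t-\tilde p_t,p_t-\tilde p_t)=a(p_t,p_t)-a(\tilde p_t,\tilde p_t)=4\lambda\int(p_t-\tilde p_t)=0 .
\]
So $p_t\in V$, and \eqref{eq:X} with $\zeta=h$ gives $\int h\rho_t=e^{4\lambda t}\int h\rho_0$. This is impossible, because $0\le\rho_t\le1$.
\end{proof}

\subsection{Proof of the evolution variational inequality}
From now on $\Omega$ is semiconvex, so that $V=H^1(\Omega)$. A Lipschitz domain has a bi-Lipschitz collar, obtained by moving $\partial\Omega$ along a smooth transversal vector field (see \cite{HMT}). This is a bi-Lipschitz map $\Lambda$ from $\partial\Omega\times[-\eta_0,\eta_0]$ onto a neighborhood of $\partial\Omega$, with $\Lambda(y,0)=y$, such that $\Lambda(y,\eta)\in\Omega$ exactly when $\eta>0$. In particular $|\eta|$ is comparable to the distance from $\Lambda(y,\eta)$ to $\partial\Omega$. For $x=\Lambda(y,\eta)$ we write $\eta(x):=\eta$ and $x^*:=\Lambda(y,-\eta)$.

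The following estimate replaces geodesic convexity.

\begin{proposition}\label{prop:key}
Let $\rho,\nu\in\K$ and let $\phi$ be as in Lemma~\ref{lem:pot}. Let $p\in H^1(\Omega)$ satisfy $0\le p\le\lambda$, $p(1-\rho)=0$, and $a(p,\psi)\le4\lambda\int\psi$ for all nonnegative $\psi\in H^1(\Omega)$. Then
\[
-a(p,\phi)\le C\lambda\,\W^2(\rho,\nu),
\]
where $C$ depends only on $\Omega$.
\end{proposition}

\begin{proof}
Let $\delta_0,s_0,c_0,C_0$ be the constants of Lemma~\ref{lem:jac}. We use two small parameters $\delta<\delta_0$ and $\varepsilon<s_0$, which will be fixed in terms of $\Omega$. The constants $C$ depend on $\Omega$, but not on $\delta$ or $\varepsilon$. Put
\[
E:=\{p>0\},\qquad T:=\varepsilon p/\lambda\in[0,\varepsilon],
\]
and extend $T$ to the outer half of the collar by $T(x):=T(x^*)$. The extension is an $H^1$ function. On $\{0<s<T(x)\}$ define
\[
d\pi:=\frac{ds\,dx}{T(x)},\qquad\xi:=\frac{s\nabla T(x)}{T(x)},\qquad g:=1-\frac s{T(x)},
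\]
and let $g=0$ elsewhere. Denote by $Q$ and $Q'$ the parts of $\{0<s<T(x)\}$ where $x\in\Omega$ and $x\notin\Ob$, respectively. Note that $\pi(Q)=|E|$.

For $0<s\le s_0$ consider the sup-convolution
\[
\Phi(s,x):=\max_{z\in\R^d}\Big\{\phi(z)-\frac{|x-z|^2}{2s}\Big\},\qquad\Phi(0,\cdot):=\phi.
\]
Let $z=z(s,x)$ be the maximizer, and set $v:=(x-z)/s$ and $f:=\min\{|v|,\delta\}$. The properties of these functions are listed in Lemma~\ref{lem:sup}. In particular $\nabla\Phi=-v$ and $\partial_s\Phi=|v|^2/2$.

\medskip
\emph{Step 1: an interpolating density.}
Let
\[
m_0:=(1-\omega/\delta^2)_+\one_E,
\]
modified to be zero on the null set where $\phi$ is not twice differentiable or the conclusions of Lemmas~\ref{lem:pot}(iii) and~\ref{lem:jac} fail. Since $\rho=1$ on $E$, Lemma~\ref{lem:pot}(ii) gives
\begin{equation}\label{eq:budget}
\int_E(1-m_0)\le\delta^{-2}\W^2(\rho,\nu).
\end{equation}
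Let $m(s,\cdot)$ be the density of the image of $m_0e^{-4s\phi}$ under $X_s(z):=z-s\nabla\phi(z)$. With $z=z(s,x)$ and $B:=-D^2\phi(z)$, Lemma~\ref{lem:sup}(iii) and the area formula give
\[
m(s,x)=\frac{m_0(z)e^{-4s\phi(z)}}{\det(I+sB)}\quad\text{if }m_0(z)>0,\qquad m(s,x)=0\quad\text{otherwise}.
\]
We claim that, almost everywhere,
\begin{equation}\label{eq:m}
0\le m\le1,\qquad f^2\le C\delta^2(1-m),\qquad|v|^2\le C(1-m),\qquad sf|Dv|\le C\delta(1-m).
\end{equation}
Where $m=0$, this follows from $|v|\le2$ and $s|Dv|\le1$. Where $m>0$, we have $f^2=|v|^2=|\nabla\phi(z)|^2\le\omega(z)<\delta^2$. If $C_0s_0\delta^2\le1/2$, then $m_0\le e^{-\omega/\delta^2}$ and Lemma~\ref{lem:jac} yield
\[
m\le\exp\Big(-\frac{\omega(z)}{2\delta^2}-c_0\min\{1,s|B|,s|B|^2\}\Big).
\]
Consequently $m\le1$ and
\[
\frac{f^2}{\delta^2}+\min\{1,s|B|,s|B|^2\}\le C(1-m).
\]
Moreover $Dv=B(I+sB)^{-1}$ with $sB\ge-I/2$, so $s|Dv|\le2\min\{1,s|B|\}$. If $|B|\ge1$, the last bound in \eqref{eq:m} is now immediate. If $|B|<1$, it follows from $2sf|B|\le\delta(s|B|^2+f^2/\delta^2)$.

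The density $m$ stays close to $\Omega$. Indeed, if $m_0(z)>0$, then by \eqref{eq:map} we have $X_s(z)=(1-\theta)z+\theta S(z)$ with $0\le\theta\le2s$, and $|S(z)-z|\le2|\nabla\phi(z)|$. So \eqref{eq:semiconvex} gives
\begin{equation}\label{eq:layer}
\dist(x,\Omega)\le Cs|v(s,x)|^2\le Cs\delta^2\qquad\text{wherever }m(s,x)>0.
\end{equation}

The two finite quantities which will absorb all errors are
\[
D:=\int_Q(1-m)\,d\pi,\qquad H:=\int_Q|\xi|^2|v|^2\,d\pi .
\]

\medskip
\emph{Step 2: testing the inequality for the pressure.}
For $\theta\in(0,1]$ let $\psi_\theta(x):=\Phi(\theta T(x),x)-\phi(x)$. This is a nonnegative function in $H^1(\Omega)$ which vanishes outside $E$. On $E$, with $v$ evaluated at $(\theta T(x),x)$,
\[
\nabla\psi_\theta=-v+\tfrac\theta2|v|^2\nabla T-\nabla\phi .
\]
The hypothesis on $p$ gives $\int\nabla T\cdot\nabla\psi_\theta\le4\varepsilon\int\psi_\theta$. Since $\psi_\theta\le\psi_1$, we obtain
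\[
-\int_\Omega\nabla T\cdot\nabla\phi\le\int_E\Big(\nabla T\cdot v-\frac\theta2|\nabla T|^2|v|^2\Big)+4\varepsilon\int_E\psi_1 .
\]
By \eqref{eq:m},
\begin{equation}\label{eq:psi}
\int_E\psi_1=\frac12\int_Q|v|^2\,ds\,dx\le C\varepsilon D.
\end{equation}
Multiply the previous inequality by $\theta$, integrate over $(0,1)$, and change variables to $s=\theta T(x)$. The result is
\begin{equation}\label{eq:step2}
-\frac12\int_\Omega\nabla T\cdot\nabla\phi\le\int_Q\xi\cdot v\,d\pi-\frac H2+C\varepsilon D .
\end{equation}

\medskip
\emph{Step 3: the continuity equation.}
By construction $\partial_sm+\nabla\cdot(mv)=-4\phi(z)m$ in $(0,s_0)\times\R^d$, with initial datum $m_0$. For small $\delta$, \eqref{eq:layer} shows that $m$ is supported in a compact subset of the open set where $T$ is defined.

The function $g$ belongs to $W^{1,1}$ in space-time and has initial trace $\one_{\{T>0\}}$. Indeed, on $\{s<T\}$ we have $\partial_sg=-1/T$ and $\nabla g=\xi/T$, and the integrals in $s$ of their absolute values are $\one_{\{T>0\}}$ and $|\nabla T|/2$. As $m$, $v$ and $\phi$ are bounded, $g$ is an admissible test function. We obtain
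\[
\int_Em_0=\int_Qm(1-\xi\cdot v)\,d\pi+4\int_Qgm\phi(z)\,ds\,dx+R,
\]
where
\[
R:=\int_{Q'}m\big(1-\xi\cdot v+4Tg\phi(z)\big)\,d\pi .
\]
Since $\pi(Q)=|E|$, this can be written as
\[
\int_Qm\,\xi\cdot v\,d\pi=\int_E(1-m_0)-D+4\int_Qgm\phi(z)\,ds\,dx+R.
\]
We insert this in \eqref{eq:step2} and subtract $2\int_\Omega T\phi=4\int_Qg\phi(x)\,ds\,dx$ from both sides:
\begin{multline*}
-\frac12a(T,\phi)\le\int_E(1-m_0)-D-\frac H2+\int_Q(1-m)\,\xi\cdot v\,d\pi\\
+4\int_Qg\big(m\phi(z)-\phi(x)\big)\,ds\,dx+R+C\varepsilon D .
\end{multline*}
By Young's inequality and $0\le m\le1$, the integral of $(1-m)\,\xi\cdot v$ is at most $\frac34D+\frac13H$. Next, $\phi(z)-\phi(x)=\Phi(s,x)-\phi(x)+s|v|^2/2$, so on $Q$
\[
m\phi(z)-\phi(x)\le\psi_1(x)+\tfrac s2|v|^2+\tfrac32(1-m).
\]
By \eqref{eq:m} and \eqref{eq:psi}, the corresponding integral is at most $C\varepsilon D$. Therefore
\begin{equation}\label{eq:step3}
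-\frac12a(T,\phi)\le\int_E(1-m_0)-\frac D4-\frac H6+C\varepsilon D+R .
\end{equation}

\medskip
\emph{Step 4: the mass outside $\Omega$.}
Let $(s,x)\in Q'$ with $m(s,x)>0$. By \eqref{eq:layer}, both $\eta(x^*)$ and $|x-x^*|$ are at most $Cs|v(s,x)|^2$. Since $v(s,\cdot)$ is $1/s$-Lipschitz and $|v(s,x)|\le\delta$, for small $\delta$ we have
\[
|v(s,x^*)-v(s,x)|\le C|v(s,x)|^2\le\tfrac12|v(s,x)|.
\]
Together with Lemma~\ref{lem:sup}(ii), this gives $|v(s,x)|\le2|v(s,x^*)|\le6|v(s/2,x^*)|$, and hence $|v(s,x)|\le6f(s/2,x^*)$. So, for a suitable $C_1=C_1(\Omega)$, the point $(s,x^*)$ belongs to
\[
\Sigma:=\{(s,x)\in Q:\ x\text{ is in the collar and }\eta(x)\le\ell(s/2,x)\},\qquad\ell(s,x):=C_1sf(s,x)^2 .
\]
The reflection is bi-Lipschitz, and $|\xi(s,x)|\le C|\xi(s,x^*)|$ a.e. Changing variables, we find
\begin{equation}\label{eq:R}
R\le C\int_\Sigma(1+|\xi||v|)\,d\pi\le\frac H{12}+C\pi(\Sigma).
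\end{equation}

To estimate $\pi(\Sigma)$, let $w(s,x):=(T(x)-s)_+/T(x)^2$ on $E$, and $w:=0$ outside $E$. For fixed $s>0$ this is a bounded Lipschitz function of $T$, and
\[
w\le\frac{\one_{\{s<T\}}}T,\qquad|\nabla w|\le\frac{|\nabla T|}{T^2}\one_{\{s<T\}},\qquad\frac{\one_{\{2s<T\}}}T\le2w .
\]
For small $\delta$ we have $\ell\le\eta_0/2$. We replace $s$ by $2s$ in the integral defining $\pi(\Sigma)$, and apply Lemma~\ref{lem:collar} for each $s$:
\begin{align*}
\pi(\Sigma)&\le4\int_0^{\varepsilon}\!\!\int_{\{0<\eta\le\ell\}}w\,dx\,ds\le C\int_0^\varepsilon\!\!\int_\Omega\big(w|\nabla\ell|+|\nabla w|\ell+w\ell\big)\,dx\,ds\\
&\le C\int_Q\big(sf|Dv|+f^2|\xi|+sf^2\big)\,d\pi .
\end{align*}
By \eqref{eq:m}, the first and third terms are at most $C\delta(1-m)$, and the second is at most $C\delta(1-m)^{1/2}|\xi||v|$. Hence $\pi(\Sigma)\le C\delta(D+H)$.

\medskip
\emph{Conclusion.}
Combining this bound with \eqref{eq:step3} and \eqref{eq:R}, we get
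\[
-\frac12a(T,\phi)\le\int_E(1-m_0)-\Big(\frac14-C\varepsilon-C\delta\Big)D-\Big(\frac1{12}-C\delta\Big)H.
\]
Fix $\delta$ and $\varepsilon$, depending only on $\Omega$, so that both brackets are nonnegative. Then \eqref{eq:budget} gives $-a(p,\phi)\le2\lambda\varepsilon^{-1}\delta^{-2}\,\W^2(\rho,\nu)$.
\end{proof}

\begin{proposition}[EVI]\label{prop:EVI}
Theorem~\ref{main}(iii) holds.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:X} we may assume that $(\rho,p)$ is the $V$-solution. It is Lipschitz for $\W$ by Proposition~\ref{prop:weak}. Fix $\nu\in\K$, and let $t>0$ be a point of differentiability of $F(t):=\W^2(\rho_t,\nu)$. Let $\sigma_1,\sigma_2,\phi$ be associated with $(\rho_t,\nu)$ as in Lemma~\ref{lem:pot}.

For $t_0<t$ we have $\rho_{t_0}\le\rho_t$, so \eqref{eq:weakdual} applies to $(\rho_{t_0},\nu)$ with the pair $(\sigma_1,\sigma_2)$. By Lemma~\ref{lem:pot}(i) and \eqref{eq:X},
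\begin{align*}
\frac{F(t)-F(t_0)}2&\le\int\frac{1-\sigma_1}2(\rho_t-\rho_{t_0})\le\int\phi(\rho_t-\rho_{t_0})\\
&=\int_{t_0}^t\Big(4\lambda\int\phi\rho_{t'}-a(p_{t'},\phi)\Big)dt'.
\end{align*}
For a.e.\ $t'<t$, monotonicity gives $p_{t'}(1-\rho_t)=0$. By \eqref{eq:sub}, Proposition~\ref{prop:key} applies to $p_{t'}$ and $(\rho_t,\nu)$. Divide by $t-t_0$, let $t_0\uparrow t$, and use Lemma~\ref{lem:pot}(iv):
\[
\tfrac12F'(t)\le4\lambda\int\phi\rho_t+C\lambda F(t)\le G(\nu)-G(\rho_t)+(2+C)\lambda F(t).
\]
This is the EVI with $C_\Omega=4+2C$. The stability estimate is the usual consequence of the EVI, obtained by doubling the time variable \cite[Lemma 4.3.4]{AGS}.
\end{proof}

\section{Test case: a reentrant corner}\label{sec:corner}
In this section we prove Theorem~\ref{main}(iv). Let $\beta\in(3\pi/2,2\pi)$ be the angle, and choose coordinates and $R\le1/8$ such that
\[
\Omega\cap B_{2R}=\{0<\arg x<\beta\}\cap B_{2R}.
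\]
Set $b:=\tan(2\pi-\beta)>0$. The points of $B_{2R}$ with $x_1>0$ and $x_2<-bx_1$ belong to $\Omega$. So the outer normal to the side $\Gamma:=(0,R)\times\{0\}$ re-enters $\Omega$ near the vertex, and this is where we use $\beta>3\pi/2$.

Let $E:=B_R\cap\{x_2>0\}$, and let $(\rho,p)$ be the $H^1$-solution starting from $\rho_0=\one_E$.

\begin{lemma}\label{lem:initial}
Along some sequence $t\downarrow0$, the averages $\frac1t\int_0^tp_{t'}\,dt'$ converge weakly in $H^1(\Omega)$ to a function $\bar p\ge0$ which vanishes outside $E$. It satisfies $a(\bar p,\zeta)=4\lambda\int\zeta$ for every $\zeta\in H^1(\Omega)$ vanishing outside $E$. There is $c>0$ such that $\bar p(x_1,0)\ge cx_1$ for a.e.\ $x_1\in(0,R/2)$.
\end{lemma}

\begin{proof}
The pressures are bounded in $H^1(\Omega)$ by \eqref{eq:sub}. The limit vanishes outside $E$, because $\int p_t(1-\rho_0)\le\lambda\int(\rho_t-\rho_0)\to0$. The equation for $\bar p$ follows from \eqref{eq:X}, since $\rho_t=1$ on $E$.

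Let $\zeta_0:=c'x_1(R^2-|x|^2)$ on the quarter disc $E\cap\{x_1>0\}$, and $\zeta_0:=0$ elsewhere in $\Omega$. Then $\zeta_0\in H^1(\Omega)$ and $\partial_2\zeta_0=0$ on $\Gamma$. For small $c'>0$ we have $(4-\Delta)\zeta_0\le4\lambda$ in the quarter disc. With $\zeta:=(\zeta_0-\bar p)_+$, Green's formula gives $a(\zeta_0,\zeta)\le4\lambda\int\zeta=a(\bar p,\zeta)$. Hence $\zeta=0$, that is, $\bar p\ge\zeta_0$.
\end{proof}

\begin{proposition}
The curve $(\rho_t)$ is not an $\EVI_\alpha$ gradient flow of $G$ for any $\alpha\in\R$.
\end{proposition}

\begin{proof}
We construct an optimal potential first and the target measure $\nu$ afterwards.

\medskip
\emph{Step 1: the potential.}
Fix a small $\ell>0$ and a nonnegative $\chi\in C_c^\infty((\ell,2\ell))$ with $\int\chi=1$. Let $w_0$ be the bounded solution of $(4-\Delta)w_0=0$ in $\{x_2>0\}$ with $-\partial_2w_0=\chi$ on $\{x_2=0\}$. It is given by the Fourier transform in $x_1$, and is smooth up to the boundary.

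The trace of $\bar p$ vanishes on $\partial E\setminus\Gamma$. So, computing $a(\bar p,\cdot)$ as an integral over $E$, we have $a(\bar p,w_0)=\int_\Gamma\bar p\chi\ge c\ell$. Fix $\eta>0$ so small that $w:=w_0+\eta e^{3x_2}$ satisfies
\begin{equation}\label{eq:w}
a(\bar p,w)\ge c\ell/2,\qquad(\Delta-4)w\ge5\eta\ \text{ in }E,\qquad\partial_2w(x_1,0)=3\eta-\chi(x_1).
\end{equation}
Let $h:=\tan(3b\ell)\le1/2$ and $\Theta(t):=ht_++t_+^2$. For small $\varepsilon>0$ define on $\overline E$
\[
\psi:=\Theta\big(2\varepsilon\chi(x_1)-x_2\big),\qquad\phi:=-\varepsilon w-\psi,\qquad u:=1-2\phi .
\]
The function $\psi$ is positive in $E$ exactly on the layer $A:=\{0<x_2<2\varepsilon\chi(x_1)\}$, which has area $2\varepsilon$. Following \eqref{eq:map}, put
\[
S(x):=x-\arctan\Big(\frac{|\nabla\phi|}u\Big)\frac{\nabla\phi}{|\nabla\phi|},\qquad q:=u^2+|\nabla\phi|^2,\qquad\nu:=S_\#(q\one_E).
\]
In what follows $\ell$, $\chi$ and $\eta$ are fixed while $\varepsilon\to0$.

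On $E\setminus\overline A$ we have $S=x+\varepsilon\nabla w+O(\varepsilon^2)$ in $C^1$ and $q=1+4\varepsilon w+O(\varepsilon^2)$. By \eqref{eq:w},
\[
\det DS-q=\varepsilon(\Delta-4)w+O(\varepsilon^2)>0.
\]
Since $x_2\ge2\varepsilon\chi(x_1)$ on this set, the second component of $S$ is at least
\[
(1-O(\varepsilon))x_2+\varepsilon(3\eta-\chi(x_1))-O(\varepsilon^2)>0 .
\]

On $A$ we have, up to errors $O(\varepsilon)$, $u=1$, $\nabla\phi=he_2$ and $D^2\phi=-2e_2\otimes e_2$. Hence, up to $O(\varepsilon)$,
\[
S=(x_1,-3b\ell),\qquad\det DS=\frac{3-h^2}{1+h^2},\qquad q=1+h^2,
\]
and here $\ell<x_1<2\ell$. In both regions, therefore, $S(x)\in\Omega\cap B_{2R}$ and $\det DS>q$.

\medskip
\emph{Step 2: optimality.}
Since $\Theta$ is convex and nondecreasing, $D^2u\ge-O(\varepsilon)I$ in the sense of distributions on the convex set $E$. Also $D^2_xk\le-I$ when $|x-y|\le1/2$. So for a.e.\ $x\in E$ and $y=S(x)$, the function
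\[
x'\mapsto u(x')-u(x)\frac{k(x',y)}{k(x,y)}
\]
is strictly convex on $\overline E$. It vanishes at $x$ together with its gradient. Thus $x$ is the unique point at which
\[
u_2(y):=\max_{x'\in\overline E}\frac{k(x',y)}{u(x')}
\]
is attained. In particular $S$ is injective outside a null set. The density of $\nu$ at $S(x)$ is therefore $q/\det DS\le1$, and $\nu\in\K$.

Moreover $q=u/(u_2\circ S)$, so the plan $(\mathrm{id},S)_\#(u\one_E)$ satisfies the conditions of Theorem~\ref{th:dual}(ii) with $\sigma_1=u$ and $\sigma_2=u_2$. Writing $F(t):=\W^2(\rho_t,\nu)$, we obtain
\begin{equation}\label{eq:F0}
F(0)=\int_E(|\nabla\phi|^2+4\phi^2)=2\varepsilon h^2+O(\varepsilon^2),\qquad4\int\phi\rho_0=\rho_0(\Omega)-\nu(\Omega)+F(0).
\end{equation}
The formula $u(x)=\max_{y\in\overline B_{2R}}k(x,y)/u_2(y)$ holds on $E$. We use it to extend $u$, and $\phi=(1-u)/2$, to Lipschitz functions on $\Ob$. The pair $(u,u_2)$ is then admissible in \eqref{eq:weakdual} for $(\rho_t,\nu)$, for every $t$.

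\medskip
\emph{Step 3: the contradiction.}
Suppose that the $\EVI_\alpha$ holds. By \eqref{eq:weakdual} and the integrated EVI,
\[
\int\phi(\rho_t-\rho_0)\le\frac{F(t)-F(0)}2\le\int_0^t\Big(\lambda\big(\rho_{t'}(\Omega)-\nu(\Omega)\big)-\frac\alpha2F(t')\Big)dt'.
\]
Use \eqref{eq:X} on the left, divide by $t$, and let $t\downarrow0$ along the sequence of Lemma~\ref{lem:initial}. With \eqref{eq:F0} this yields
\[
-a(\bar p,\phi)\le-\Big(\frac\alpha2+\lambda\Big)F(0)\le|\alpha|\,\varepsilon h^2+O(\varepsilon^2).
\]
On the other hand, the extension of $\psi$ by zero outside $E$ belongs to $H^1(\Omega)$, because the support of $\psi$ meets $\partial E$ only inside $\Gamma$. By Lemma~\ref{lem:initial} and \eqref{eq:w},
\[
-a(\bar p,\phi)=\varepsilon\,a(\bar p,w)+4\lambda\int_E\psi\ge\varepsilon c\ell/2 .
\]
Letting $\varepsilon\to0$, we get $c\ell/2\le|\alpha|\tan^2(3b\ell)$. Since $c$ does not depend on $\ell$, this is false for small $\ell$.
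\end{proof}

\appendix
\section{Appendix: technical lemmas}
Throughout, $|B|$ denotes the operator norm of a matrix. Second derivatives of semiconcave functions are understood in the sense of Alexandrov.

\begin{lemma}\label{lem:jac}
There are constants $\delta_0\in(0,1/2]$, $s_0\in(0,1/8]$ and $c_0,C_0>0$, depending only on $d$, with the following property. In the setting of Lemma~\ref{lem:pot}, at a.e.\ point of $\{\rho=1,\ \omega<\delta_0^2\}$ the matrix $B=-D^2\phi$ satisfies, for all $0<s\le s_0$,
\[
\log\det(I+sB)\ge-4s\phi-C_0s\omega+c_0\min\{1,s|B|,s|B|^2\}.
\]
\end{lemma}

\begin{proof}
On this set \eqref{eq:map} holds, $1/2\le u\le3/2$ and $B\ge-4I$. Let $M:=32d$, and take $s_0\le1/M$.

Suppose that $|B|\ge M$. Then $|B|$ is the largest eigenvalue of $B$, and $\min\{1,s|B|\}\ge32ds$. So
\begin{align*}
\log\det(I+sB)&\ge\log(1+s|B|)+(d-1)\log(1-4s)\\
&\ge\tfrac12\min\{1,s|B|\}-8(d-1)s\ \ge\ \tfrac14\min\{1,s|B|\}+8s.
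\end{align*}
This suffices, because $|4\phi|\le1$.

Suppose now that $|B|<M$. By \eqref{eq:map}, $S(x)=x+\mathbf h(-\nabla\phi/u)$, where $\mathbf h(y):=\arctan(|y|)\,y/|y|$ is smooth and $D\mathbf h(y)=I+O(|y|^2)$. Hence $S$ is approximately differentiable a.e.\ on our set, and
\[
DS=I+B/u+O(\omega).
\]
Up to a null set, our set is a countable union of Borel pieces on which $S$ is Lipschitz. For a Borel subset $Z$ of such a piece, $S_\#(q\rho)\le\nu\le1$ and the area formula give
\[
\int_Zq\le|S(Z)|\le\int_Z|\det DS|.
\]
Thus $|\det DS|\ge q\ge u^2$ a.e., and so $|\det(I+B/u)|\ge u^2-C\omega$.

The touching property in Lemma~\ref{lem:pot}(iii) gives $B=\frac12D^2u\ge-(u/\cos^2r)I$. The eigenvalues $l_i$ of $I+B/u$ therefore lie in $[-C\omega,1+2M]$. If $\delta_0$ is small, their product has modulus at least $1/2$, and this forces all of them to be positive. On $(0,1+2M]$ we have $\log l\le(l-1)-c(l-1)^2$. Hence
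\[
\frac{\tr B}u-c\frac{|B|^2}{u^2}\ge\log(u^2-C\omega)\ge-4\phi-C\omega.
\]
Multiplying by $u=1-2\phi$ gives $\tr B\ge-4\phi-C\omega+c'|B|^2$. Finally $\log\det(I+sB)\ge s\tr B-ds^2|B|^2$, since $sB\ge-I/2$. The claim follows if $ds_0\le c'/2$.
\end{proof}

The next lemma collects standard properties of the sup-convolution of a semiconcave function, in the spirit of Lasry and Lions \cite{LL}.

\begin{lemma}\label{lem:sup}
Let $\phi$ satisfy $|\nabla\phi|\le2$ and $D^2\phi\le4I$ in $\R^d$. For $0<s\le1/8$ define $\Phi,z,v$ and $X_s$ as in the proof of Proposition~\ref{prop:key}.
\begin{itemize}
\item[(i)] The maximizer $z(s,x)$ is unique and locally Lipschitz. The function $\Phi$ is Lipschitz on $[0,1/8]\times\R^d$ and $C^1$ for $s>0$, with $\nabla\Phi=-v$, $\partial_s\Phi=|v|^2/2$ and $|v|\le2$.
\item[(ii)] $-8I\le Dv\le I/s$ a.e., and $|v(s,x)|\le3|v(s',x)|$ for $0<s'\le s$.
\item[(iii)] If $\phi$ is differentiable at $z_0$, then $z(s,x)=z_0$ exactly when $x=X_s(z_0)$. If $\phi$ is twice differentiable at $z_0$ and $B=-D^2\phi(z_0)$, then at this point $x$ we have $D_xz=(I+sB)^{-1}$ and $Dv=B(I+sB)^{-1}$.
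\end{itemize}
\end{lemma}

\begin{proof}
The function $z\mapsto|z|^2/2-s\phi(z)$ is uniformly convex with modulus $1-4s\ge1/2$, and $z(s,\cdot)$ is the gradient of its Legendre transform. So $z$ is unique, Lipschitz in $(s,x)$, and satisfies $0\le D_xz\le(1-4s)^{-1}I$. This gives the bounds on $Dv=(I-D_xz)/s$.

The maximizer is characterized by the condition that $-v$ is a supergradient of $\phi$ at $z$. This gives $|v|\le2$ and the first statement of (iii), and the second follows from the first-order expansion of the superdifferential at $z_0$. The derivatives of $\Phi$ are given by the envelope theorem.

Finally $\partial_sv=-Dv\,v$ a.e., so $\partial_s|v|^2\le16|v|^2$. Hence $|v(s,x)|\le e^{8(s-s')}|v(s',x)|\le3|v(s',x)|$ for a.e.\ $x$, and for every $x$ by continuity.
\end{proof}

\begin{lemma}\label{lem:collar}
Let $\Omega$ be a bounded Lipschitz domain with collar $\Lambda$. Let $w\in H^1(\Omega)$ be nonnegative, and let $\ell$ be Lipschitz with $0\le\ell\le\eta_0/2$. Then
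\[
\int_{\{0<\eta(x)\le\ell(x)\}}w\le C\int_\Omega\big(w|\nabla\ell|+|\nabla w|\ell+w\ell\big),
\]
where $C$ depends only on $\Omega$.
\end{lemma}

\begin{proof}
For a.e.\ $y\in\partial\Omega$, both $w$ and $\ell$ are absolutely continuous along $\eta\mapsto\Lambda(y,\eta)$. Let $\chi$ be a Lipschitz cutoff with values in $[0,1]$, equal to $1$ on $[0,\eta_0/2]$ and to $0$ at $\eta_0$. The function $\chi w\min\{\eta,\ell\}$ vanishes at $\eta=0$ and at $\eta=\eta_0$, so its derivative in $\eta$ has integral zero. Since $\min\{\eta,\ell\}'=\one_{\{\eta\le\ell\}}+\ell'\one_{\{\eta>\ell\}}$ a.e., we get
\[
\int_0^{\eta_0}w\one_{\{\eta\le\ell\}}\,d\eta\le\int_0^{\eta_0}\big(w|\ell'|+|w'|\ell+|\chi'|w\ell\big)\,d\eta .
\]
Integrate over $y\in\partial\Omega$ and use that $\Lambda$ is bi-Lipschitz.
\end{proof}

\end{document}
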